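\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{terminology}[theorem]{Terminology}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\mov}{\mathrm{mov}}

\begin{document}

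\title[Equivariant motivic Spanier--Whitehead duality]{Equivariant motivic Spanier--Whitehead duality\\ for all linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any linear algebraic group over a perfect field of characteristic $p$. We prove that every smooth quasi-projective $G$-scheme is dualizable in the genuine $G$-equivariant motivic stable homotopy category once $p$ is inverted. The same holds integrally if the field admits non-equivariant resolution of singularities. Over an algebraically closed field, and with $p$ inverted, we also prove that the smooth projective $G$-schemes generate this category. Neither proof needs equivariant alterations. As applications we obtain a genuinely equivariant Becker--Gottlieb transfer and a Chow weight structure on equivariant motives in positive characteristic.
\end{abstract}
\maketitle

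\centerline{\bf Table of contents}
\medskip
\noindent
1. Introduction\\
2. Categories of equivariant spectra\\
3. Stratification by families of orbits\\
4. Geometric fixed points\\
5. Spanier--Whitehead duality in the equivariant setting\\
6. Generation by smooth projective $G$-schemes\\
7. Construction of the equivariant transfer\\
8. Appendix: Thom spaces and purity for arbitrary groups

\section{\bf Introduction}

An example shows where the difficulty lies. Let $G$ be a connected linear algebraic group over an algebraically closed field, and let $\overline G$ be a singular equivariant compactification of $G$. If $Y\to\overline G$ is an equivariant alteration, the part of $Y$ lying over $G$ is the product of $G$ with a finite scheme, so $Y\to \overline G$ is birational. For such an action, an equivariant alteration with smooth source is therefore an equivariant resolution of singularities. The freedom to enlarge the function field, on which the theorems of de Jong and Gabber depend, is absent.

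This matters for duality. Riou \cite{Ri} deduced two facts from Gabber's alterations: over a perfect field, with the characteristic inverted, smooth schemes are dualizable in the motivic stable homotopy category, and the smooth projective ones generate it. Carlsson and Joshua \cite{CJ} base their motivic Becker--Gottlieb transfer on this duality. They point out in \cite[\S1 and \S4]{CJ} that its equivariant form is unavailable, for lack of equivariant alterations, and they work instead with non-equivariant duals that carry a group action. \emph{The goal of this paper is to prove both halves of Riou's theorem equivariantly, for every linear algebraic group.}

\medskip\noindent{\bf Standing assumptions.}
\begin{enumerate}
\item \emph{The base field.} The field $k$ is perfect, of exponential characteristic $p$. It may be finite.
\item \emph{The group.} $G$ is a smooth affine group scheme of finite type over $k$. It need not be connected, reductive or special, and its number of components may be divisible by $p$.
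\item \emph{The coefficients.} All stable categories are localized at a subring $\Lambda\subset\mathbb Q$. We assume that \emph{either} $1/p\in\Lambda$ \emph{or} $k$ admits strong resolution of singularities in the sense of \cite[\S2.1, (RS 1)]{JY}. The latter condition involves no group action and no functoriality.
\end{enumerate}

We write $\SH^G(k)$ for the genuine equivariant category, in which the Thom spaces $T^V$ of all representations are invertible, and $M(X)$ for the suspension spectrum of $X_+$. Section 2 gives the definitions.

\begin{theorem}[Dualizability]\label{thm:dual}
For every smooth quasi-projective $G$-scheme $X$, the spectrum $M(X)$ is dualizable in $\SH^G(k)$. The dualizable objects of $\SH^G(k)$ are exactly the compact objects.
\end{theorem}

\begin{theorem}[Generation]\label{thm:gen}
Let $k$ be algebraically closed of positive characteristic $p$, and let $\Lambda=\ZZ[1/p]$. Then $\SH^G(k)$ is compactly generated by the spectra $T^{-V}\wedge M(P)$, where $V$ is a representation and $P$ is a smooth projective $G$-scheme.
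\end{theorem}

It follows that equivariant motives over such a field carry a Chow weight structure (Corollary \ref{cor:weights}). The weight structures of Aranha--Chowdhury \cite{AC} and Landim \cite{La} are constructed in characteristic zero and use equivariant resolution.

For the transfer we obtain the following. Fixed loci are scheme-theoretic, and $\chi$ denotes the $\ell$-adic Euler characteristic.

\begin{theorem}[The transfer]\label{thm:tr}
Let $f$ be an equivariant self-map of a smooth quasi-projective $G$-scheme $X$. There is a transfer $tr^G(f):\one\to M(X)$ in $\SH^G(k)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Its composite with $M(X)\to\one$ is the trace of $f$.
\item For every $G$-torsor $E\to B$ with $B$ smooth and quasi-projective, it induces a transfer $\Sigma^\infty B_+\to\Sigma^\infty(E\times^GX)_+$ in $\SH(k)$.
\item Suppose that $k$ is not formally real, and that $\chi(X^K)\in\Lambda^\times$ for every linearly reductive subgroup scheme $K$ of $G$ over an algebraically closed extension of $k$. Then $tr^G(\mathrm{id})$ splits $\one$ off $M(X)$ in $\SH^G(k)$.
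\end{enumerate}
\end{theorem}

For non-special $G$, the transfer of \cite{CJ} requires $k$ to be infinite, and it is a map between push-forwards from the \'etale site. Part (ii) needs neither modification.

Hoyois \cite{Ho17} constructed the six operations for linearly reductive groups and proved that smooth \emph{projective} $G$-schemes are dualizable for those groups. With equivariant resolution, this gives Theorem \ref{thm:dual} for reductive groups in characteristic zero. In positive characteristic his hypothesis excludes $\mathrm{SL}_2$, $\mathbb G_a$ and $\ZZ/p$.

Our method is isotropy separation, which comes from equivariant topology \cite{LMS}. Gepner--Heller \cite{GH} and Bachmann \cite{Ba} developed it motivically for finite groups of invertible order. Three observations make it work for arbitrary $G$.
\begin{enumerate}[\rm(a)]
\item A stabilizer that is not linearly reductive becomes smaller on a suitable affine bundle. Hence geometric fixed points at linearly reductive subgroup schemes detect equivalences.
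\item Geometric fixed points commute with function spectra out of compact objects. Hence they detect dualizability.
\item The resulting non-equivariant families of fixed loci are invariant under a transitive groupoid. The K\"unneth formula of Jin--Yang \cite{JY} then forces them to be dualizable.
\end{enumerate}

\begin{remark}
In positive characteristic the integral form of Theorem \ref{thm:dual} is conditional on resolution of singularities. A machine-checked proof of resolution over perfect fields has been announced (see the introduction of \cite{Pa}), but we do not rely on it. With $p$ inverted, all our results are unconditional. We do not prove Theorem \ref{thm:gen} integrally, or over fields that are not algebraically closed.
\end{remark}

Section 2 fixes the categories and lists the non-equivariant input. Sections 3 and 4 establish (a) and (b). Section 5 establishes (c) and proves Theorem \ref{thm:dual}. Theorems \ref{thm:gen} and \ref{thm:tr} are proved in sections 6 and 7. The appendix, which depends only on section 2, proves the form of homotopy purity that we use.

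\section{\bf Categories of equivariant spectra}

\begin{terminology}
Representations are finite dimensional unless stated otherwise. A \emph{$G$-scheme} is a $k$-scheme with a $G$-action that admits an equivariant immersion into some $\PP(V)$. By Sumihiro's theorem \cite{Su}, this includes every smooth quasi-projective scheme with a $G$-action. An \emph{affine bundle} is an equivariant torsor under a $G$-vector bundle.
\end{terminology}

\begin{definition}
Let $S$ be a $G$-scheme. Start with the $\infty$-category of presheaves of pointed spaces on the $G$-schemes smooth over $S$. Impose excision for equivariant Nisnevich squares (including the condition on the empty scheme), and make all affine bundles equivalences. Then invert the objects $T^V=V/(V-0)$ for the smash product, as in \cite{Ro}, and localize at $\Lambda$. The result is $\SH^G(S)$.
\end{definition}

For linearly reductive $G$ this is the category of \cite{Ho17}, and for trivial $G$ it is the usual $\SH(S)$. We write $M_S(X)$ for the suspension spectrum of $X_+$, $\Hom$ for the internal Hom, and $DA=\Hom(A,\one)$. We write $T^r$ for $T^V$ when $V$ is trivial of rank $r$.

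\subsection{Formal properties}
The following are formal consequences of the definition, proved as in \cite[\S4.1 and \S6.1]{Ho17}. They require no hypothesis on $G$.
\begin{enumerate}[\rm(F1)]
\item $\SH^G(S)$ is stable and closed symmetric monoidal. It is compactly generated by the $T^{-V}\wedge M_S(X)$, and $M_S(X)\wedge M_S(Y)=M_S(X\times_SY)$.
\item An equivariant map $f:S'\to S$ induces a colimit-preserving symmetric monoidal functor $f^*$. If $f$ is smooth, $f^*$ has a left adjoint $f_\sharp$, which sends $M_{S'}(X)$ to $M_S(X)$ and satisfies the projection formula. In that case $f^*$ commutes with $\Hom$.
\item An invariant map $q:S\to B$ to a quasi-projective scheme induces a colimit-preserving symmetric monoidal functor $q^*:\SH(B)\to\SH^G(S)$. A quotient $G\to G'$ likewise induces $\SH^{G'}(k)\to\SH^G(k)$.
\end{enumerate}

\subsection{Non-equivariant input}
Let $B$ be a quasi-projective $k$-scheme.
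\begin{enumerate}[\rm(N1)]
\item (\cite[Theorem 1.2.2]{JY}.) For compact $A,A'\in\SH(B)$, the natural map
\[\pr_1^*DA\wedge\pr_2^*A'\longrightarrow\Hom(\pr_1^*A,\pr_2^*A')\]
is an equivalence in $\SH(B\times B)$. This is where the assumption on $\Lambda$ enters.
\item Pull-back to the residue fields of $B$ is jointly conservative on $\SH(B)$ \cite[Proposition B.3]{BH}. If $1/p\in\Lambda$, one may use the perfect closures of the residue fields instead \cite{EK}.
\end{enumerate}

\begin{lemma}\label{lem:unit}
Suppose $k$ is not formally real. Let $Y\to B$ be smooth, with $M_B(Y)$ dualizable, and suppose that the Euler characteristic of each geometric fiber is a unit in $\Lambda$. Then the categorical Euler characteristic of $M_B(Y)$ is invertible, and $\one_B$ is a retract of $M_B(Y)$.
\end{lemma}

\begin{proof}
At a residue field $F$, Morel's theorem identifies the Euler characteristic with an element of $GW(F)\otimes\Lambda$ (see \cite{Ho14}). By \'etale realization its rank is the Euler characteristic of the geometric fiber. Since $F$ is not formally real, the kernel of the rank is a nil ideal, so the element is a unit. Now apply (N2). The last assertion holds because the Euler characteristic factors through $M_B(Y)$ by way of the transfer \cite{DP}.
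\end{proof}

\section{\bf Stratification by families of orbits}

Let $K$ be an affine group scheme of finite type over an algebraically closed field. We define its \emph{size} to be the pair
\[\bigl(\dim K,\ \operatorname{length}(K/K^0_{\rm red})\bigr).\]
Sizes are ordered lexicographically, so they are well ordered. A proper closed subgroup scheme $K'\subset K$ has smaller size. Indeed, if the dimensions agree, then $K'$ contains $K^0_{\rm red}$, and $K'/K^0_{\rm red}$ is a proper closed subscheme of $K/K^0_{\rm red}$.

The second entry of the size is the sum of the multiplicities of the components of $K$. Hence on any $G$-scheme the size of the geometric stabilizer is a constructible function \cite[\S9.8]{EGA}. In particular it takes finitely many values.

\begin{definition}\label{def:family}
A \emph{tame family of orbits}, of size $s$, is a smooth affine $G$-scheme $Z$ together with an invariant smooth surjection $q:Z\to B$ onto a smooth connected affine scheme, such that:
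\begin{enumerate}[\rm(i)]
\item the action map $G\times Z\to Z\times_BZ$ is faithfully flat;
\item the stabilizer group scheme $I\to Z$ has coordinate ring projective over $\cO(Z)$;
\item the geometric fibers of $I$ are linearly reductive of size $s$.
\end{enumerate}
\end{definition}

The geometric fibers of $q$ are thus orbits $G/K$. The group scheme $K$ may be non-reduced.

\subsection{Families of fixed loci}\label{ss:Phi}
Let $Z$ be a tame family of orbits. For a smooth affine equivariant map $Y\to Z$, the fixed locus $Y^I$ is closed in $Y$ and smooth over $Z$. Moreover, $Y\mapsto Y^I$ preserves smooth morphisms. Both statements are in \cite[Proposition A.8.10]{CGP}.

The map in Definition \ref{def:family}(i) is an $I$-torsor, so the $G$-action on $Y^I$ is a descent datum along $q$. For a smooth affine $G$-scheme $X$, we may therefore define a smooth affine $B$-scheme $\Phi_ZX$ by
\[(X\times Z)^I=Z\times_B\Phi_ZX .\]
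Its geometric fibers are the fixed loci $X^K$. The graph of an equivariant map lies in the fixed locus, so for every $B$-scheme $B'$ we have
\begin{equation}\label{eq:rep}
(\Phi_ZX)(B')=\{\text{equivariant maps }Z\times_BB'\to X\}.
\end{equation}

Similarly, if $N$ is a $G$-vector bundle on $Z$, then $N^I$ is a subbundle and it descends to $B$. We have $N=N^I\oplus N^{\mov}$, where $N^{\mov}$ is the annihilator of $(N^\vee)^I$. No non-zero vector of $N^{\mov}$ is fixed by the corresponding fiber of $I$. Therefore
\begin{equation}\label{eq:drop}
\text{all stabilizers on }N^{\mov}-0\text{ have size less than }s .
\end{equation}

\subsection{D\'evissage}

\begin{proposition}\label{prop:dev}
Let $X$ be a smooth $G$-scheme whose stabilizers have size at most $s$, and let $C\subset X$ be an invariant closed subset. Then $M(X)/M(X-C)$ lies in the thick subcategory generated by
\begin{enumerate}[\rm(a)]
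\item the $M(Y)$, where $Y$ is smooth and all its stabilizers have size less than $s$, and
\item the $T^r\wedge M(Z)$, where $r\ge0$ and $Z$ is a tame family of orbits of size $s$, locally closed in $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use noetherian induction on $C$. Since $G$ is smooth and $k$ is perfect, $C_{\rm red}$ is a generically smooth $G$-scheme. Choose a non-empty smooth invariant open subscheme $Z\subset C_{\rm red}$ on which the size of the stabilizer is constant.

By generic freeness and translation by $G$, we may assume that the coordinate ring of the stabilizer is locally projective over $Z$. By the existence of generic quotients \cite[V, Th\'eor\`eme 8.1]{SGA3}, we may also assume that there is a faithfully flat quotient $q:Z\to B$ satisfying Definition \ref{def:family}(i). The scheme $B$ is reduced, and we shrink it so that it is smooth, connected and affine. The map $q$ is smooth because its fibers are orbits of a smooth group.

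Let $N$ be the normal bundle of $Z$ in $X$ and put $C'=C-Z$. Proposition \ref{prop:purity} gives a cofiber sequence
\[\Th(N)\longrightarrow M(X)/M(X-C)\longrightarrow M(X)/M(X-C'),\qquad \Th(N)=M(N)/M(N-0).\]
It suffices to treat $\Th(N)$, and we remain free to shrink $B$. If the stabilizers on $Z$ have size less than $s$, then $N$ and $N-0$ are of type (a). So assume that they have size $s$. Put $F=k(B)$, and write the geometric generic fiber of $q$ as $G_{\bar F}/K$.

\emph{Case 1: $K$ is linearly reductive.} In characteristic zero this means that $K^0$ is reductive. In positive characteristic it means that $K^0$ is of multiplicative type and $K/K^0$ has order prime to $p$ \cite[IV, \S3, 3.6]{DG}. Both conditions spread out, and so does the affineness of $G_{\bar F}/K$. After shrinking $B$, the scheme $Z$ is therefore a tame family of orbits, and $N^I$ is a trivial $G$-vector bundle, say of rank $r$. Then $\Th(N)$ is the cofiber of
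\[T^r\wedge M(N^{\mov}-0)\longrightarrow T^r\wedge M(Z).\]
The target is of type (b). The source is the cofiber of a map between objects of type (a), by \eqref{eq:drop}.

\emph{Case 2: $K$ is not linearly reductive.} Then some representation of $K$ has non-zero $H^1$. Over a finite extension $F'$ of $F$, it defines a $G$-vector bundle $E'$ on $Z_{F'}=Z\times_B\operatorname{Spec}F'$ with $\operatorname{Ext}^1_G(\cO,E')\ne0$. Let $E$ be the direct image of $E'$ on the generic fiber $Z_F$. By adjunction, $\operatorname{Ext}^1_G(\cO,E)\neq0$.

A non-zero class defines an affine bundle $A\to Z_F$. The class stays non-zero over $\bar F$, so $A_{\bar F}$ has no equivariant section. This says that $K$ has no fixed point in the fiber over the base point of $G_{\bar F}/K$. Hence all stabilizers on $A$ have size less than $s$. After shrinking $B$, the affine bundle extends over $Z$, and it keeps this property by constructibility. The pull-backs of $N$ and $N-0$ to $A$ are of type (a), and they have the same suspension spectra as $N$ and $N-0$.
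\end{proof}

\section{\bf Geometric fixed points}

Let $q:Z\to B$ be a tame family of orbits. For a representation $V$, put $V_Z=V\times Z$ and
\[C_V=M_Z(V_Z^{\mov}-0).\]
The Thom spectrum of $V_Z^{\mov}$ is invertible in $\SH^G(Z)$, because its smash product with the Thom spectrum of $V_Z^I$ is $T^V$. It is also the cofiber of $C_V\to\one$. Hence $C_V$ is dualizable.

\begin{definition}
Let $\cN_Z\subset\SH^G(Z)$ be the localizing ideal generated by the $C_V$, and let $L_Z$ be the symmetric monoidal localization functor with kernel $\cN_Z$. The \emph{geometric fixed point functor} along $Z$ is the composite
\[\varphi_Z:\SH^G(k)\longrightarrow\SH^G(Z)\xrightarrow{\ L_Z\ }\SH^G(Z)/\cN_Z .\]
\end{definition}

We identify the quotient with the subcategory of \emph{local} objects, namely those right orthogonal to $\cN_Z$.

\begin{theorem}\label{thm:fix}
\leavevmode
\begin{enumerate}[\rm(i)]
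\item As $Z$ runs over all tame families of orbits, the functors $\varphi_Z$ are jointly conservative.
\item For smooth affine $G$-schemes $X$ there is a natural equivalence $L_Zq^*M_B(\Phi_ZX)\simeq\varphi_ZM(X)$.
\item If $A$ is compact, the natural map $\varphi_Z\Hom(A,E)\to\Hom(\varphi_ZA,\varphi_ZE)$ is an equivalence for every $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $\varphi_ZE=0$ for all $Z$. We show by induction on $s$ that $E$ is right orthogonal to all shifts of $T^{-V}\wedge M(X)$, for all $V$, whenever the stabilizers of $X$ have size at most $s$. By (F1) this implies $E=0$.

Let $Z$ be a tame family of size $s$. As a localizing subcategory, $\cN_Z$ is generated by the objects
\[T^{-V'}\wedge M_Z\bigl((V_Z^{\mov}-0)\times_ZY\bigr),\qquad Y\text{ smooth over }Z .\]
By \eqref{eq:drop}, the schemes that appear here have stabilizers of size less than $s$. The inductive hypothesis and (F2) show that $E|_Z$ is local. It also lies in $\cN_Z$, so $E|_Z=0$. By (F2) again, $E$ is right orthogonal to all shifts of $T^{-V}\wedge T^r\wedge M(Z)$. Proposition \ref{prop:dev} with $C=X$ completes the inductive step.

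(ii) First suppose that a smooth $Z$-scheme $Y$ admits an equivariant $Z$-map to $V_Z^{\mov}-0$. The graph of this map exhibits $M_Z(Y)$ as a retract of $M_Z(Y)\wedge C_V$. So $M_Z(Y)\in\cN_Z$.

Choose an equivariant closed immersion $X\subset V$. Put $Y=X\times Z$, and let $\nu$ be the normal bundle of $Y^I$ in $Y$. The projection $Y\to V_Z^{\mov}$ vanishes exactly on $Y^I$. Its derivative $\nu\to V_Z^{\mov}$ is injective on each fiber, because $T_xX\cap V^K=(T_xX)^K$. Thus both $Y-Y^I$ and $\nu-0$ map to $V_Z^{\mov}-0$, and $L_Z$ kills them. Now consider
\[M_Z(Y^I)\longrightarrow M_Z(Y)\longrightarrow M_Z(Y)/M_Z(Y-Y^I)\simeq M_Z(\nu)/M_Z(\nu-0),\]
where the equivalence is that of Proposition \ref{prop:purity}. The composite is induced by the zero section. Hence $L_Z$ inverts both the second arrow and the composite, and so it inverts the first arrow. That arrow is natural in $X$, and its source is $q^*M_B(\Phi_ZX)$.

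(iii) Restriction to $Z$ preserves compact objects and commutes with $\Hom$, so we may work in $\SH^G(Z)$. Compact objects are closed under smash products, so $\Hom(A,-)$ preserves colimits. It commutes with $C_V\wedge-$ because $C_V$ is dualizable. Therefore it preserves $\cN_Z$. It also preserves local objects, because $\cN_Z$ is an ideal. Applying it to the localization sequence of $E$ gives $L_Z\Hom(A,E)\simeq\Hom(A,L_ZE)$. The right side is the internal Hom from $L_ZA$ to $L_ZE$ in the quotient category.
\end{proof}

\section{\bf Spanier--Whitehead duality in the equivariant setting}

It remains to study $M_B(\Phi_ZX)$. A smooth affine $B$-scheme need not be dualizable over $B$, as an open subscheme of $B$ shows. The families $\Phi_ZX$ are special because of the following symmetry.

\begin{lemma}\label{lem:groupoid}
Let $q:Z\to B$ be a tame family of orbits. The functor of equivariant isomorphisms $\pr_1^*Z\to\pr_2^*Z$ over $B\times B$ is represented by a smooth affine morphism $(u,v):R\to B\times B$.
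\end{lemma}

\begin{proof}
Put $R=\Phi_ZZ$. Applying $\Phi_Z$ to the smooth map $q$ gives a smooth affine map $R\to\Phi_ZB=B\times B$. By \eqref{eq:rep}, it represents the functor of all equivariant maps $\pr_1^*Z\to\pr_2^*Z$. On a geometric fiber, such a map has the form $G/K\to G/K'$ with $K\subset K'$. The two groups have the same size, so $K=K'$. A map of smooth schemes over a base that is an isomorphism on geometric fibers is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:borel}
For every smooth affine $G$-scheme $X$, the object $A=M_B(\Phi_ZX)$ is dualizable in $\SH(B)$.
\end{proposition}

\begin{proof}
Take the equivalence (N1) with $A'=A$ and pull it back along $(u,v)$. This map is smooth, so pull-back commutes with $\Hom$, and we find that
\[D(u^*A)\wedge v^*A\longrightarrow\Hom(u^*A,v^*A)\]
is an equivalence in $\SH(R)$. By \eqref{eq:rep}, the universal isomorphism $u^*Z\cong v^*Z$ induces $u^*\Phi_ZX\cong v^*\Phi_ZX$. Hence $v^*A\simeq u^*A$. The displayed map is natural in $v^*A$, so
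\[D(u^*A)\wedge u^*A\longrightarrow\Hom(u^*A,u^*A)\]
is an equivalence as well. This says that $u^*A$ is dualizable \cite[III.1]{LMS}. The identity of $Z$ defines a section $\delta:B\to R$ of $u$. Therefore $A\simeq\delta^*u^*A$ is dualizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Lemma \ref{lem:jou} we may assume that $X$ is affine. Put $A=M(X)$. We must show that the natural map $DA\wedge E\to\Hom(A,E)$ is an equivalence for every $E$.

By Theorem \ref{thm:fix}(iii), $\varphi_Z$ sends this map to the corresponding map for $\varphi_ZA$ and $\varphi_ZE$. By Theorem \ref{thm:fix}(ii) and Proposition \ref{prop:borel}, $\varphi_ZA$ is the image of a dualizable object under a symmetric monoidal functor. So it is dualizable, and every $\varphi_Z$ inverts our map. Theorem \ref{thm:fix}(i) shows that the map is an equivalence.

Dualizable objects form a thick subcategory, and we have shown that it contains the generators in (F1). It therefore contains all compact objects. Conversely, dualizable objects are compact because $\one$ is compact.
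\end{proof}

\section{\bf Generation by smooth projective $G$-schemes}

In this section $k$ is algebraically closed of positive characteristic $p$, and $1/p\in\Lambda$. We use the following three results, in which snc stands for simple normal crossings.
\begin{enumerate}[\rm(R1)]
\item (Temkin \cite[Theorem 1.2.5]{Te}.) Given a variety over $k$ and a proper closed subset, there is a separable projective alteration of $p$-power degree, with smooth source, in which the subset pulls back to the support of an snc divisor.
\item (Edidin--Rydh \cite[Theorem 2.11]{ER}.) Let $\cX$ be a smooth stack of finite type over $k$ with affine diagonal, an snc divisor $\mathcal E$, and a properly stable good moduli space. A canonical sequence of saturated blow-ups produces a smooth tame stack with an snc divisor whose complement is $\cX^{s}-\mathcal E$, where $\cX^s$ is the stable locus. The induced map of good moduli spaces is projective.
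\item (Bergh--Rydh \cite[Theorem B and the remark on projectivity]{BR}, extending \cite{Be}.) A smooth tame stack with an ordered snc divisor admits a sequence of smooth stacky blow-ups after which the coarse space is smooth and the total divisor on it is snc. The total divisor includes all exceptional divisors, and the map of coarse spaces is projective. The sequence is functorial for smooth stabilizer-preserving morphisms.
\end{enumerate}

\subsection{Removing the unipotent radical}

\begin{lemma}\label{lem:unip}
Let $U\subset G$ be a smooth connected unipotent normal subgroup. Let $X\to X'$ be an equivariant map of smooth affine $G$-schemes which is a torsor for the action of $U$. Then $M(X)\to M(X')$ is an equivalence.
\end{lemma}

\begin{proof}
Filtering $U$ by characteristic subgroups and using (F3), we may assume that $U$ is commutative and killed by $p$. By Theorem \ref{thm:fix}(i),(ii) and (N2), it suffices to show that the fibers of the smooth map $\Phi_ZX\to\Phi_ZX'$ over perfect fields are affine spaces.

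The group $\Phi_ZU$, formed with the conjugation action, acts simply transitively on the non-empty fibers. Over a perfect field, a torsor under a smooth connected unipotent group is an affine space. We are therefore reduced to the following claim over an algebraically closed field: if $K\subset G$ is linearly reductive and acts compatibly on a $U$-torsor $A$, then $A^K$ is non-empty and $U^K$ is connected.

The centralizer of $K^0$ in $G$ is smooth, and $K^0$ is a central subgroup of multiplicative type of its identity component. Hence $K^0$ lies in a torus of $G$. By \cite[Theorem B.4.3]{CGP}, $U$ has a vector space structure for which this torus acts linearly. So $K^0$ acts on $A$ by affine transformations, and $A^{K^0}$ is a non-empty torsor under the linear subspace $U^{K^0}$. The finite group $K/K^0$ has order prime to $p$. Averaging over it produces a point of $A^K$, and exhibits $U^K$ as a direct factor of the connected group $U^{K^0}$.
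\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}
The proposed generators are compact. So if $E$ is right orthogonal to their shifts, the same is true of each localization $E_{(\ell)}$. We may therefore fix a prime $\ell\ne p$ and take $\Lambda=\ZZ_{(\ell)}$. Let $\cP$ be the localizing subcategory that they generate. It is stable under smashing with $T^{-V}$ and with $T^r$. We must show that it contains $M(X)$ for every smooth $G$-scheme $X$.

\medskip\noindent
\emph{Step 1: complements of divisors.} Let $P$ be a smooth projective $G$-scheme, and let $D=D_1\cup\dots\cup D_n$ be an snc divisor with each $D_i$ smooth and invariant. We claim that $M(P-D)\in\cP$.

Put $D'=D_1\cup\dots\cup D_{n-1}$. By Proposition \ref{prop:purity}, the cofiber of $M(P-D)\to M(P-D')$ is the Thom spectrum of the normal bundle $\nu$ of $D_n$, restricted to $D_n-D'$. This is the cofiber of the inclusion $\PP(\nu)\subset\PP(\nu\oplus\cO)$ over $D_n-D'$. Each of these two schemes is the complement of $n-1$ such divisors in a smooth projective $G$-scheme. The claim follows by induction on $n$.

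\medskip\noindent
\emph{Step 2: reduction of the structure group.} Let $Z\to B$ be a tame family of orbits. The image of the map $R\to B\times B$ of Lemma \ref{lem:groupoid} is an open equivalence relation. Since $B$ is connected, it is all of $B\times B$.

Fix $b\in B(k)$ and write $Z_b=G/K$. The fiber of $R$ over $(b,b)$ is the smooth affine group $W=\operatorname{Aut}_G(G/K)=N_G(K)/K$. The fiber of $R$ over $\{b\}\times B$ is a $W$-torsor $E\to B$, and $Z=E\times^W(G/K)$. We claim that after a finite separable extension of $k(B)$ of degree prime to $\ell$, the torsor $E$ reduces to a finite $\ell$-subgroup $\Gamma\subset W(k)$. The argument adapts that of \cite{CGR}.

Suppose first that $W^0$ is reductive. The twist of $W$ by $E$ has a maximal torus over $k(B)$, so $E$ reduces generically to the normalizer of a maximal torus $S\subset W$. After a separable extension of degree prime to $\ell$, it reduces further to a torsor $E'$ under an extension $W'$ of an $\ell$-group $\Sigma$ by $S$. The class of this extension in $H^2(\Sigma,S(k))$ is killed by $|\Sigma|$, and $S(k)$ is divisible. So some finite $\ell$-subgroup $\Gamma_0\subset W'$ maps onto $\Sigma$.

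Now $E'/\Gamma_0$ is a torsor under a form of the torus $S/(S\cap\Gamma_0)$, and this form splits over an extension of $\ell$-power degree. The class of the torsor is therefore killed by some $\ell^m$. Hence $E'/\Gamma$ has a rational point, where
\[\Gamma=\Gamma_0\cdot\{t\in S: t^{\ell^m}\in\Gamma_0\}.\]

In general, apply this to the quotient of $W$ by its unipotent radical $W_u$. The resulting $\ell$-group lifts to a subgroup $\Gamma\subset W(k)$, because $W_u(k)$ is nilpotent of $p$-power exponent. We obtain a reduction $E''$ of $E$ to $W_u\rtimes\Gamma$. Then $E''/\Gamma$ is a torsor under a form of $W_u$ that splits over a separable extension. Such a form is split \cite[Theorem B.3.4]{CGP}, so $E''/\Gamma$ has a rational point. This proves the claim.

\medskip\noindent
\emph{Step 3: an alteration of the base.} Spread out this reduction over a variety \'etale over $B$, and apply (R1) to a projective closure of that variety. We obtain
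\begin{itemize}
\item a smooth connected projective variety $\overline B$ with an snc divisor $D$;
\item a generically \'etale map $B'=\overline B-D\to B$ of degree prime to $\ell$;
\item a $\Gamma$-torsor $Y\to B'$ that reduces the pull-back of $E$.
\end{itemize}
Let $H\subset N_G(K)$ be the preimage of $\Gamma$. It is linearly reductive, it acts on $Y$ through $\Gamma$, and
\[Z':=Z\times_BB'=G\times^HY .\]

Let $U$ be the unipotent radical of $G$ and put $L=G/U$. The group $H\cap U$ is unipotent and normal in $H$, so it is trivial. Thus $H\subset L$, and $Z'$ is a $U$-torsor over
\[Z''=L\times^HY .\]
Both $Z'$ and $Z''$ are smooth and affine over $B'$.

\medskip\noindent
\emph{Step 4: compactification of $Z''$.} Choose an $L\times L$-equivariant closed immersion of $L$ into a representation $V$. The theory of toroidal embeddings \cite[\S6.2]{BK} provides a smooth projective $L\times L$-equivariant compactification $\overline L$ that maps to $\PP(V\oplus k)$ and has snc boundary. (If $L$ is disconnected, take a sufficiently fine fan for $L^0$ that is invariant under $L/L^0$, and induce.) After blowing up strata, we may assume that the boundary is a union of smooth invariant divisors.

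Since $\operatorname{Pic}(L)$ is finite, some ample divisor on $\overline L$ is supported on the boundary. Add up its translates, and add a large multiple of the hyperplane at infinity. The result is an invariant, effective, ample divisor whose support is the whole boundary. Let $\overline L^{ss}$ be the corresponding semistable locus for the right action of $H$. It is stable under the left action of $L$. It contains $L$ as the non-vanishing locus of an invariant section, and hence as a saturated open subset.

Let $\mathcal B$ be the root stack of $\overline B$ of order $|\Gamma|$ along each component of $D$. By Abhyankar's lemma, $Y$ extends to a $\Gamma$-torsor on $\mathcal B$. Put
\[\cX=\mathcal B\times_{B\Gamma}[\overline L^{ss}/H].\]
This is a smooth stack with an action of $L$. It contains $Z''$ as the complement of an snc divisor, which is a union of smooth invariant divisors. The stack $\cX$ is finite over $\mathcal B\times[\overline L^{ss}/H]$. So it has a good moduli space, which is finite over $\overline B\times(\overline L^{ss}/\!\!/H)$ and hence projective \cite{Al}. The open subset $Z''$ is dense and saturated, and it is a scheme, so its points are properly stable.

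Apply (R2) and then (R3). All centers are $L$-invariant. For (R2) this holds because the centers are canonical. For (R3), apply functoriality to the action map and the projection from the product with $L$. The final coarse space is a smooth projective $L$-scheme with a divisor as in Step 1. The complement of this divisor is an invariant dense open subset of $Z''$. It is therefore $Z''|_{B''}$ for some dense open subset $B''\subset B'$.

Step 1 gives $M(Z''|_{B''})\in\cP$. Apply Lemma \ref{lem:unip} over the affine open subsets of $B''$, and use Zariski excision. We conclude that
\begin{equation}\label{eq:inP}
M(Z'|_{B''})\in\cP .
\end{equation}

\medskip\noindent
\emph{Step 5: the induction.} We prove by induction on $s$ that $M(X)\in\cP$ whenever the stabilizers of $X$ have size at most $s$. By Proposition \ref{prop:dev}, it suffices to treat tame families $Z\to B$ of size $s$. For these we use a second induction, on $\dim Z$.

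Suppose we replace $B$ or $B'$ by a dense open subset. By Proposition \ref{prop:dev} and the two inductive hypotheses, $M(Z)$ or $M(Z')$ then changes by a cofiber that lies in $\cP$. So membership in $\cP$ is unaffected. In view of \eqref{eq:inP}, we may assume that $M(Z')\in\cP$ and that $B'\to B$ is finite \'etale of degree prime to $\ell$.

Now $M_B(B')$ is dualizable, and Lemma \ref{lem:unit} shows that $\one_B$ is a retract of it. Pull this retraction back to $\SH^G(Z)$ and apply the left adjoint of (F2). We find that $M(Z)$ is a retract of $M(Z')$, so $M(Z)\in\cP$. \qed

\subsection{Weights}
Let $DM(BG)$ be the category of Borel-equivariant motives with coefficients in $\ZZ[1/p]$. It is the limit of the categories $DM(B)$ over all $G$-torsors on smooth quasi-projective schemes $B$. Let $DM_{gm}(BG)$ be the thick subcategory generated by the Tate twists of the motives of smooth $G$-schemes.

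\begin{corollary}\label{cor:weights}
The category $DM_{gm}(BG)$ has a bounded weight structure. Its heart consists of the retracts of finite sums of motives $M(P)(n)[2n]$, where $P$ is a smooth projective $G$-scheme.
\end{corollary}

\begin{proof}
The functors \eqref{eq:borel} below, followed by passage to motives, define a functor $\SH^G(k)\to DM(BG)$. It sends $T^V$ to $\one(n)[2n]$, where $n=\dim V$. By Theorem \ref{thm:gen}, each compact object $M(X)$ lies in the thick subcategory generated by the $T^{-V}\wedge M(P)$. So the stated motives generate $DM_{gm}(BG)$.

Let $P$ and $P'$ be smooth and projective, with $P'$ of pure dimension $d$. By Poincar\'e duality, the group of maps $M(P)(a)[2a]\to M(P')(b)[2b+i]$ is the equivariant motivic cohomology group $H_G^{2c+i,c}(P\times P')$, where $c=b-a+d$. This group is computed on a smooth scheme approximating the Borel construction, so it vanishes for $i>0$. An idempotent complete additive subcategory with this vanishing property, which generates as a thick subcategory, is the heart of a bounded weight structure \cite[\S4.3 and \S5.2]{Bo}.
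\end{proof}

\section{\bf Construction of the equivariant transfer}

We return to the standing assumptions of the introduction. Put $A=M(X)$. By Theorem \ref{thm:dual}, there are coevaluation and evaluation maps $c$ and $e$ for $A$ in $\SH^G(k)$. The formula of Dold and Puppe \cite{DP}, which is also the one used in \cite[\S8]{CJ}, can therefore be applied in the genuine category.

\begin{definition}
The transfer $tr^G(f)$ is the composite
\[\one\xrightarrow{\ c\ }A\wedge DA\simeq DA\wedge A\xrightarrow{\ \mathrm{id}\wedge M(f,f)\ }DA\wedge A\wedge A\xrightarrow{\ e\wedge\mathrm{id}\ }A .\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:tr}]
(i) Composing with $A\to\one$ replaces $(f,f)$ by $f$, and the result is the definition of the trace.

(ii) For a smooth $G$-scheme $Y$, the \'etale quotient $E\times^GY$ is a smooth quasi-projective $B$-scheme, because a linearized ample line bundle descends. This construction preserves products, Nisnevich squares and affine bundles. It sends a representation to a vector bundle on $B$, whose Thom spectrum is invertible. It therefore extends to a colimit-preserving symmetric monoidal functor
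\begin{equation}\label{eq:borel}
\SH^G(k)\longrightarrow\SH(B),\qquad M(Y)\longmapsto M_B(E\times^GY),
\end{equation}
which is natural in the torsor. The image of $tr^G(f)$ is a map $\one_B\to M_B(E\times^GX)$. The left adjoint $\SH(B)\to\SH(k)$ of pull-back turns it into the required map.

(iii) If $X'\to X$ is an affine bundle and $K$ is linearly reductive, then $X'^K\to X^K$ is again an affine bundle. So Lemma \ref{lem:jou} allows us to assume that $X$ is affine. By Theorem \ref{thm:fix}(ii), $\varphi_Z$ sends the Euler characteristic of $M(X)$ to the image of the Euler characteristic of $M_B(\Phi_ZX)$. The latter is invertible by Proposition \ref{prop:borel} and Lemma \ref{lem:unit}. By Theorem \ref{thm:fix}(i), the Euler characteristic of $M(X)$ is invertible, and (i) gives the splitting.
\end{proof}

\section{\bf Appendix: Thom spaces and purity for arbitrary groups}

Homotopy purity is due to Morel and Voevodsky \cite{MV}. For linearly reductive groups it is proved in \cite{Ho17}, together with the equivariant form of Jouanolou's trick. Here we prove the statements that we need for arbitrary $G$. Where linear reductivity would supply an invariant choice, we pass to an affine space of choices.

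\begin{lemma}\label{lem:jou}
Every $G$-scheme $X$ admits an affine bundle whose total space is affine.
\end{lemma}

\begin{proof}
Let $\overline X$ be the closure of $X$ in some $\PP(V)$, and let $J$ be the ideal of the reduced complement of $X$. For $n\gg0$, the sections of $J(n)$ generate that sheaf and define an equivariant map $X\to\PP(V')$. This map is affine, because the non-vanishing locus of each such section is an affine open subset of $\overline X$ contained in $X$. The complement of the incidence divisor in $\PP(V')\times\PP(V'^\vee)$ is affine, and it is an affine bundle over $\PP(V')$. Pull it back to $X$.
\end{proof}

\begin{proposition}\label{prop:purity}
Let $Z\subset X$ be an equivariant closed immersion of $G$-schemes smooth over $S$, with normal bundle $N$. In $\SH^G(S)$ there is an equivalence
\[M_S(X)/M_S(X-Z)\simeq M_S(N)/M_S(N-0),\]
compatible with the maps from $M_S(Z)$ given by the inclusion and by the zero section.
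\end{proposition}

\begin{proof}
Replacing $X$ by an affine bundle over it, and $Z$ by its preimage, changes neither side. So we may assume that $X$ is affine. Let $\Delta\subset X\times_SZ$ be the diagonal copy of $Z$, with ideal $J_\Delta$. Let $J_Z$ be the ideal of $Z$ in $X$, and let $\Theta$ be the tangent bundle of $Z$ over $S$. Consider the map
\[\Gamma(X\times_SZ,\ J_\Delta\otimes\pr_2^*\Theta)\oplus\Gamma(X\times_SZ,\ \pr_1^*J_Z\otimes\pr_2^*N)\longrightarrow\End(\Theta)\oplus\End(N).\]
On the first summand it is the derivative in the second variable along $\Delta$. On the second summand it is restriction to $\Delta$. This is a map of locally finite representations of $G$, and it is surjective because $X\times_SZ$ is affine.

Choose a finite dimensional subrepresentation of the source that contains a preimage of $(\mathrm{id},\mathrm{id})$. The preimages of $(\mathrm{id},\mathrm{id})$ in this subrepresentation form an affine bundle $A$ over $\operatorname{Spec}k$. We replace $X$, $Z$ and $X\times_SZ$ by their products with $A$, which again changes neither side. We now have tautological \emph{invariant} sections $\sigma$ and $\tau$ lifting the two identities.

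Let $X'$ be the zero scheme of $\sigma$. It is invariant and contains $\Delta$. By the Jacobian criterion, $\pr_1:X'\to X$ is \'etale along $\Delta$. So $X'$ is smooth over $S$ near $\Delta$, and the normal bundle of $\Delta$ in $X'$ is $N$. The section $\tau$ defines an equivariant map $X'\to N$. This map carries $\Delta$ isomorphically onto the zero section and induces the identity on normal bundles. Hence it is also \'etale along $\Delta$.

Restrict $X'$ to the invariant open subset on which both maps are \'etale. The preimage of $Z$ and the preimage of the zero section are \'etale over $Z$, and $\Delta$ is a section of each. So $\Delta$ is open and closed in each of them. We remove the two complements from $X'$. Then
\[(X,Z)\longleftarrow(X',\Delta)\longrightarrow(N,0)\]
are equivariant \'etale maps of pairs, and each is an isomorphism over the closed subscheme of its target. Nisnevich excision gives the required equivalence. It is compatible with the maps from $M_S(Z)$ by construction.
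\end{proof}

\end{document}
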